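\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Global smooth solutions of KP systems]{Global smooth solutions of generalized Kadomtsev-Petviashvili systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Cauchy problem for the Kadomtsev-Petviashvili hierarchy on the circle in smooth functions of the times, rather than in formal series. Every real scalar Lax operator, and every dressed matrix one, is the initial value of a solution defined for all values of all the times. This solution can be chosen continuously, but it is never unique. A generic complex scalar operator has no solution, even locally. For non-formal operators with such real or dressed symbols, an arbitrarily small smoothing perturbation gives a global solution, and another one rules out local solutions.
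\end{abstract}

\maketitle

\section*{Introduction}

The Kadomtsev-Petviashvili (KP) hierarchy encodes infinitely many commuting equations in one pseudo-differential operator, and it links soliton theory with infinite-dimensional Grassmannians and enumerative geometry \cite{D,SW,Kaz}. Mulase solved its Cauchy problem by a factorization theorem \cite{M1,M3}. Eslami Rad, Magnot and Reyes added smooth dependence on the initial value, general coefficient algebras and non-formal operators \cite{ERMR,MR2016,MR2018,MR2024}. The outcome is the well-posedness theorem \cite[Theorem 2.1]{MR}, in which the solution is a \emph{formal series} in the times. The problem for smooth functions of real times is posed in \cite{MR2024}, under the name of delinearized hierarchy, and existence is left open there.

Genuine solutions are known for special initial values, such as those of Segal and Wilson \cite{SW} and those of the Korteweg-de Vries reduction (see \cite{KKZ} for recent results). There is also a global theory of the KP-II \emph{equation}, see e.g. \cite{ABF,Kr,Bou,KPFS}, which starts from a function of two variables. To our knowledge, none of these works prescribes an arbitrary Lax operator.

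We do so here for operators on the circle, without any smallness or analyticity assumption. We need a reality condition, which holds automatically under the dressing hypothesis of the classical theory and of \cite{MR2024}, and we prove that it cannot be dropped. We also determine what becomes of uniqueness and smooth dependence for formal operators, and of existence for non-formal ones. Section \ref{s:set} fixes the setting and Section \ref{s:res} states the results. Proofs come next, and the remaining questions are collected in an outlook.

\section{The KP hierarchy in real times, on formal and non-formal pseudo-differential operators}\label{s:set}

Let $S^1=\R/2\pi\Z$, $A=C^\infty(S^1,M_r(\C))$ and $\partial=d/dx$. Matrices carry the Hilbert-Schmidt norm. We write $\Psi DO(A)=DO(A)\oplus IO(A)$ for the splitting of formal operators into differential operators and operators of negative order. A \emph{Lax operator} is an element $L=\partial+\sum_{j\ge1}u_j\partial^{-j}$ of $\partial+IO(A)$. This space carries the product Fr\'echet topology.

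Let $Cl_{odd}$ be the algebra of odd class classical operators on $C^\infty(S^1,\C^r)$, see \cite{KV}. The formal symbol maps it onto $\Psi DO(A)$. The kernel of this map is the ideal $Cl^{-\infty}$ of smoothing operators, with the topology of smooth kernels. A \emph{non-formal Lax operator} is an element of $\partial+Cl^{-1}_{odd}$. The units of $Cl^0_{odd}$ form an open set on which inversion is smooth \cite[Section 1]{MR2024}.

Put $T=\bigoplus_{k\ge1}\R t_k$ and $\partial_k=\partial/\partial t_k$. In both settings the hierarchy is
\begin{equation}\label{KP}
\partial_kL=[B_k,L],\qquad B_k=(L^k)_+,\qquad k\ge1,
\end{equation}
and $B_k$ depends only on the formal symbol of $L$. A \emph{global solution} is a map from $T$ to Lax operators which is smooth on each $\R^N\subset T$ and satisfies (\ref{KP}). Solutions are given the topology of uniform convergence of all derivatives on the compact subsets of each $\R^N$.

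We call a formal Lax operator \emph{admissible} if
\begin{equation}\label{nf}
L_0=S_0f(\partial)S_0^{-1},\qquad S_0=1+\sum_{j\ge1}s_j\partial^{-j},\qquad f(z)=z+\sum_{j\ge1}c_jz^{-j},
\end{equation}
with $s_j\in A$ and with \emph{real numbers} $c_j$. The usual dressing hypothesis is the case $f(z)=z$. We denote by $\Omega_k(z)$ the polynomial part of $f(z)^k$. The following normal form is standard.

\begin{Lemma}\label{l:nf}
Let $r=1$. Every formal Lax operator has a unique expression (\ref{nf}) with $c_j\in\C$ and with all $s_j$ of mean zero. The map $L_0\mapsto(S_0,f)$ is a homeomorphism which preserves reality, and $c_1$ is the mean of $u_1$. The traces $\int_{S^1}\operatorname{res}L_0^k\,dx$ determine $f$, and they are all real if and only if $f$ is real.
\end{Lemma}

\begin{proof}
The coefficient of $\partial^{-j}$ in $L_0S_0=S_0f(\partial)$ reads $s_j'+u_j-c_j=P_j$. Here $P_1=0$, and $P_j$ is a real differential polynomial in the $u_i,s_i,c_i$ with $i<j$. Taking the mean gives $c_j$, and integrating gives $s_j$. The integral of the residue vanishes on commutators \cite{D}. Hence the $k$-th trace is $2\pi\operatorname{res}f^k$, and $\operatorname{res}f^k-kc_k$ is a real polynomial in $c_1,\dots,c_{k-1}$.
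\end{proof}

\section{Global existence, its limits, and Zakharov-Shabat equations}\label{s:res}

\begin{Theorem}\label{main}
Let $L_0=S_0f(\partial)S_0^{-1}$ be admissible and let $\varepsilon>0$.
\begin{enumerate}
\item There is a global solution with $L(0)=L_0$, such that each derivative of each coefficient is bounded on $S^1\times T$. It can be chosen to depend continuously on $(S_0,f)$, and to be real when $S_0$ is real.
\item There are infinitely many global solutions with $L(0)=L_0$, real when $S_0$ is real, which are pairwise distinct on the segment $|t_2|<\varepsilon$ of the $t_2$-axis.
\item Let $r=1$, and choose in any way a solution on the segment $|t_2|\le\varepsilon$ for each $L_0$ in an open set of real Lax operators. Then the map $L_0\mapsto u_1\in C^\infty(S^1\times[-\varepsilon,\varepsilon])$ has a continuous linear G\^ateaux differential at no point.
\end{enumerate}
\end{Theorem}

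Equations (\ref{KP}) determine all the time derivatives at $t=0$. Thus, for admissible $L_0$, the series of \cite[Theorem 2.1]{MR} is the Taylor series of a global solution, whether it converges or not. Parts (2) and (3) show that the other two conclusions of that theorem cannot be carried over. Three cases deserve mention.

\begin{itemize}
\item \emph{Real scalar operators.} By Lemma \ref{l:nf}, every $L_0$ with coefficients in $C^\infty(S^1,\R)$ has a real global solution, which depends continuously on $L_0$.
\item \emph{Dressed operators.} Every $L_0=S_0\partial S_0^{-1}$ with complex matrix coefficients has a global solution. This settles existence for the delinearized hierarchy of \cite[Section 5]{MR2024}.
\item \emph{Power series.} Every solution of (\ref{KP}) with coefficients in $M_r(\C)[[x,T]]$ is the Taylor series of a global solution which is periodic in $x$. Indeed, its value at $t=0$ can be dressed, because $\partial$ is onto on $M_r(\C)[[x]]$. By Borel's lemma the coefficients of the dressing operator are Taylor series of elements of $A$, and the theorem applies. This covers the solutions built from Hodge integrals in \cite{Kaz}, for any numerical value of their parameter.
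\end{itemize}

\begin{Theorem}\label{nonformal}
Let $L_0$ be a non-formal Lax operator and let $\mathcal N$ be a neighbourhood of $0$ in $Cl^{-\infty}$.
\begin{enumerate}
\item If the symbol of $L_0$ is admissible, there is $K\in\mathcal N$ such that $L_0+K$ is the initial value of a global solution in $\partial+Cl^{-1}_{odd}$.
\item In all cases, there is $K\in\mathcal N$ of rank at most $2$ such that the $t_2$-equation has no smooth solution in $\partial+Cl^{-1}_{odd}$ with $L(0)=L_0+K$ on any interval $[-\varepsilon,0]$.
\end{enumerate}
\end{Theorem}

So solvable and unsolvable initial values are both dense among the operators with a given admissible symbol. In (2), $L_0+K$ is conjugate to $L_0$ by an element of $1+Cl^{-\infty}$. Hence existence can fail even for the dressed non-formal operators of \cite{MR2024}. The next result shows that the reality condition cannot be removed.

\begin{Theorem}\label{complex}
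Let $r=1$, and let $L_0$ be a formal Lax operator such that the mean of $u_1$ is not real. Assume that the first ten equations (\ref{KP}) have a smooth solution near $0\in\R^{10}$ with $L(0)=L_0$. Then the functions $s_j$ of Lemma \ref{l:nf} satisfy, for some $C$,
\begin{equation}\label{gev}
\sup_x|s_j(x)|\le C^j\,j!\qquad(j\ge1).
\end{equation}
Consequently, the complex scalar Lax operators which admit a local solution form a meagre set.
\end{Theorem}

For instance, $f(z)=z+i/z$ and $s_j=(j!)^2e^{ix}$ give an operator without local solutions.

Our solutions come from the dressing method of Zakharov and Manakov \cite{ZM}, in a form close to direct linearization \cite{FA}; see \cite{Tak} for the relation of the latter with Sato's theory. The pairing of $z$ with $\bar z$ goes back to \cite{ABF}. Its version on a family of lines is used in \cite{KPFS} for the KP-II equation with small data on a cylinder. The new point is Proposition \ref{p:onto}: \emph{arbitrarily small} spectral data already produce \emph{every} $S_0$. As in Borel's lemma, one corrects one coefficient at a time, at scales which tend to infinity.

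Finally, every global non-formal solution satisfies the Zakharov-Shabat equations, and so gives a common zero of the Yang-Mills functionals of \cite{MR2024}. Theorem \ref{nonformal} provides such solutions over every admissible symbol.

\section{Dressing along half-lines}

On $\Z\times[1,\infty)$ we consider the function $p(n,\sigma)=\sigma-in/2$. For a matrix-valued function $h=(h_n(\sigma))$ on this set, we write $\int h=\sum_n\int_1^\infty h_n\,d\sigma$. Let $X=\ell^1(\Z,L^2)$ and $Z=\ell^\infty(\Z,L^2)$, and define
$$(\mathcal Ch)_n(\sigma)=\sum_m\int_1^\infty\frac{h_m(\tau)\,d\tau}{\bar p(n,\sigma)-p(m,\tau)} .$$
Each term is a convolution with $(\sigma+ic)^{-1}$, $c=(n+m)/2$, taken as a principal value if $c=0$. The corresponding Fourier multiplier is bounded by $2\pi$. Therefore
\begin{equation}\label{cauchy}
\|\mathcal Ch\|_Z\le2\pi\|h\|_X,\qquad\hbox{and}\qquad \bar p\,\mathcal Ch=\mathcal C(ph)+\int h\quad\hbox{if } ph\in X .
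\end{equation}
Note that $|\int h|\le\|ph\|_X$ by the Cauchy-Schwarz inequality.

Put $\|\cdot\|_*=\|\cdot\|_{L^2}+\|\cdot\|_{L^\infty}$. Let $\F$ be the Fr\'echet space of those $F$ for which
$$\|F\|_s=\sum_n\big\||p|^sF_n\big\|_*<\infty\quad\hbox{for all }s\ge0,$$
and let $\U=\{F\in\F:\|F\|_0<1/20\}$. We call $F$ \emph{real} if $F_{-n}=\overline{F_n}$ entrywise. For real $f$ we set
$$E(x,t)=\exp\Big(inx+\sum_kt_k\big(\Omega_k(\bar p)-\Omega_k(p)\big)\Big).$$
Then $|E|=1$, and each derivative of $E$ in $(x,t)$ is bounded by a constant times a power of $|p|$. So for $F\in\U$, the product $FE$ is a smooth $\U$-valued function with bounded derivatives. By (\ref{cauchy}), the equation $V=\mathcal C((1+V)FE)$ has a unique solution $V^F(x,t)\in Z$, given by a Neumann series. We put
$$h^F=(1+V^F)FE,\qquad w^F_j=\int p^{j-1}h^F,\qquad S^F=1+\sum_{j\ge1}w_j^F\partial^{-j}.$$
The $w_j^F$ are smooth on $S^1\times T$ with bounded derivatives, and they depend continuously on $(F,f)$. They are real if $F$ is real, by uniqueness of $V^F$.

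\begin{Proposition}\label{p:dress}
The operator $L=S^Ff(\partial)(S^F)^{-1}$ is a global solution. For $z\in i\R$, the function $\mu=1+\int h^F/(z-p)$ satisfies
\begin{equation}\label{wave}
(\partial_k+\Omega_k(z))(\mu e^{xz})=B_k(\mu e^{xz}).
\end{equation}
\end{Proposition}

\begin{proof}
Consider pairs $(P,h)$ depending smoothly on $(x,t)$, where $P$ is a matrix polynomial in $z$ and $p^jh\in X$ for all $j$. Let $\mathcal W$ be the space of pairs such that
$$h=(P(\bar p)+\mathcal Ch)FE .$$
It contains $\Phi=(1,h^F)$. By (\ref{cauchy}), an element of $\mathcal W$ with $P=0$ is zero.

Define $z\cdot(P,h)=(zP+\int h,\,ph)$. By (\ref{cauchy}), this operation multiplies $P(\bar p)+\mathcal Ch$ by $\bar p$. Since $(\partial+p)E=\bar pE$ and $(\partial_k+\Omega_k(p))E=\Omega_k(\bar p)E$, the space $\mathcal W$ is stable under $D=\partial+z$ and $D_k=\partial_k+\Omega_k(z)$. It is also stable under left multiplication by matrix functions of $(x,t)$. The polynomial part of $D^j\Phi$ is monic of degree $j$. So there are smooth $b_{kj}$ for which $D_k\Phi-\sum_{j\le k}b_{kj}D^j\Phi$ has zero polynomial part, and therefore
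\begin{equation}\label{mod}
D_k\Phi=\sum_{j=0}^kb_{kj}D^j\Phi .
\end{equation}

The map from $(P,h)$ to the formal series $P(z)+\sum_{j\ge1}z^{-j}\int p^{j-1}h$ commutes with all these operations. It turns (\ref{mod}) into the Sato equation
\begin{equation}\label{sato}
\partial_kS+S\,\Omega_k(\partial)=B_kS,
\end{equation}
with $S=S^F$ and $B_k=\sum_jb_{kj}\partial^j$. It follows that $B_k=(S\Omega_k(\partial)S^{-1})_+=(L^k)_+$ and that $\partial_kL=[(\partial_kS)S^{-1},L]=[B_k,L]$. The map from $(P,h)$ to the function $P(z)+\int h/(z-p)$ on $i\R$ commutes with the same operations, and it turns (\ref{mod}) into (\ref{wave}).
\end{proof}

\section{Prescribing the initial value}

Until the proof of Theorem \ref{main} we take $t=0$, so that $E=e^{inx}$ and $f$ plays no role. Let $\langle n\rangle=1+|n|$. For functions on $S^1$ with values in a Banach space, we use the spaces $W^l$ with norms $\|b\|_{W^l}=\sum_m\langle m\rangle^l\|\hat b(m)\|$. We also put $[F]_l=\sum_n\langle n\rangle^l\|F_n\|_*$, so that $[F]_l\le3^l\|F\|_l$.

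The $k$-th term of the Neumann series of $V^F$ is a sum over $(n_1,\dots,n_k)$ of terms $e^{i(n_1+\dots+n_k)x}v$. Here $v$ is multilinear in the $F_{n_i}$, and $\|v\|_Z\le(2\pi)^k\prod_i\|F_{n_i}\|_*$. We use $\langle n_1+\dots+n_k\rangle^l\le k^l\sum_i\langle n_i\rangle^l$ and change one factor at a time. This gives, whenever $[F]_0,[F']_0<1/20$,
\begin{equation}\label{V}
\|V^F\|_{W^0}\le\tfrac12,\qquad\|V^F-V^{F'}\|_{W^l}\le C_l\,(1+[F]_l+[F']_l)\,[F-F']_l .
\end{equation}
Moreover,
\begin{equation}\label{w}
w_j^F=\int p^{j-1}Fe^{inx}+\beta_j(V^F,F),\qquad\beta_j(V,F)=\int p^{j-1}VFe^{inx},
\end{equation}
and the Cauchy-Schwarz inequality gives
\begin{equation}\label{beta}
\|\beta_j(V,F)\|_{W^l}\le\|V\|_{W^l}\sum_n\langle n\rangle^l\|p^{j-1}F_n\|_{L^2}.
\end{equation}

\begin{Lemma}\label{l:step}
Let $N\ge1$ and $\varepsilon>0$. There is a continuous map $(F,a)\mapsto G$ from $\U\times A$ to $\F$ such that $F+G\in\U$, $\|G\|_{N-1}\le\varepsilon$, and
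$$w_j^{F+G}=w_j^F\quad(j<N),\qquad w_N^{F+G}=w_N^F+a .$$
If $F$ and $a$ are real, so is $G$.
\end{Lemma}

\begin{proof}
Choose real $\varphi_1,\dots,\varphi_N\in C_c^\infty(1,2)$ with $\int\tau^{l-1}\varphi_k\,d\tau=\delta_{kl}$ for $1\le k,l\le N$, and put
$$\phi_j(\tau,y)=\sum_{k=j}^N\binom{k-1}{j-1}(iy)^{k-j}\varphi_k(\tau).$$
By Taylor's formula, $\int P\phi_j\,d\tau=P^{(j-1)}(iy)/(j-1)!$ for every polynomial $P$ of degree less than $N$. In particular $\int(\tau-iy)^{l-1}\phi_j\,d\tau=\delta_{jl}$.

Let $R\ge1$ and $\rho_n=R\langle n\rangle$. To $g=(g_1,\dots,g_N)\in(W^0)^N$ we associate
$$G_n(\sigma)=\rho_n^{-N}\sum_{j=1}^N\hat g_j(n)\,\phi_j\Big(\frac\sigma{\rho_n},\frac n{2\rho_n}\Big).$$
On the support of $G_n$ we have $|p|\le3\rho_n$. Hence, for $1\le j\le N$ and $l\ge0$,
\begin{equation}\label{G}
\int_1^\infty p^{j-1}G_n\,d\sigma=\rho_n^{j-N}\hat g_j(n),\qquad\big\||p|^lG_n\big\|_*\le C\rho_n^{l+1/2-N}|\hat g(n)| .
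\end{equation}
We restrict $g$ to a ball $\|g\|_{W^0}\le M$ with $M\ge\|a\|_{W^0}+1$. Then $\|G\|_{N-1}\le CMR^{-1/2}$. For large $R$ we thus have $\|G\|_{N-1}\le\varepsilon$ and $[F+G]_0<1/20$, and (\ref{w}) defines $w_j^{F+G}$ for $j\le N$.

Let $\Lambda$ be the Fourier multiplier by $\rho_n$. By (\ref{w}) and (\ref{G}), the equations to be solved are
\begin{equation}\label{fix}
g=(0,\dots,0,a)-Q(g),
\end{equation}
where $Q_j(g)=\Lambda^{N-j}\big(\beta_j(V^{F+G},F+G)-\beta_j(V^F,F)\big)$. Clearly $Q(0)=0$. We claim that, for every $s\ge0$,
\begin{equation}\label{gain}
\|Q(g)-Q(g')\|_{W^{s+1/2}}\le CR^{-1/2}\|g-g'\|_{W^s},
\end{equation}
where $C$ depends only on $N$, $s$ and upper bounds for $\|F\|_{s+N}$, $\|g\|_{W^s}$ and $\|g'\|_{W^s}$.

To see this, put $l=s+\frac12+N-j$. The $j$-th component on the left of (\ref{gain}) has norm
$$R^{N-j}\big\|\beta_j(V^{F+G},G-G')+\beta_j(V^{F+G}-V^{F+G'},F+G')\big\|_{W^l}.$$
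Since $l\le s+N-\frac12$, estimate (\ref{G}) gives
$$[G]_l\le CR^{1/2-N}\|g\|_{W^s},\qquad R^{N-j}\sum_n\langle n\rangle^l\|p^{j-1}G_n\|_{L^2}\le CR^{-1/2}\|g\|_{W^s},$$
and the same holds for $G'$ and $G-G'$. By (\ref{V}) and (\ref{beta}), the first term contributes at most $CR^{-1/2}\|g-g'\|_{W^s}$ and the second at most $CR^{1/2-j}\|g-g'\|_{W^s}$. This proves the claim.

By (\ref{gain}) with $s=0$, the right side of (\ref{fix}) is a contraction of the ball for large $R$. Let $g$ be its fixed point. If $g\in(W^s)^N$, then (\ref{fix}) and (\ref{gain}) give $g\in(W^{s+1/2})^N$. So $g$ is smooth, and $G\in\F$ by (\ref{G}). The fixed point is the limit of the iterates starting from $0$. Hence it does not depend on $M$, and it is real when $F$ and $a$ are real.

The lower bound required of $R$ is locally uniform in $(F,a)$. By a partition of unity on the metrizable space $\U\times A$, we may take $R$ continuous in $(F,a)$. The estimates above and dominated convergence show that $Q(g)\in(W^{s+1/2})^N$ is jointly continuous in $g\in(W^s)^N$, $F$ and $R$. So the fixed point is continuous with values in $(W^0)^N$, and then in every $(W^s)^N$ by (\ref{fix}). The continuity of $G$ follows.
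\end{proof}

\begin{Proposition}\label{p:onto}
Let $F^0\in\U$ and $0<\varepsilon<1/20-\|F^0\|_0$. There is a continuous map $S_0\mapsto F$ from $1+IO(A)$ to $\U$ such that $S^F(0)=S_0$ and $\|F-F^0\|_0\le\varepsilon$. If $F^0$ and $S_0$ are real, so is $F$.
\end{Proposition}

\begin{proof}
Define $F^N=F^{N-1}+G^N$ by Lemma \ref{l:step}, with $a=s_N-w_N^{F^{N-1}}$ and $\|G^N\|_{N-1}\le2^{-N}\varepsilon$. Then $w_j^{F^N}=s_j$ for $j\le N$. The norms $\|\cdot\|_s$ increase with $s$, so $F^N$ converges in each of them, uniformly in $S_0$. The limit has the stated properties, since each $w_j^F$ is continuous in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Apply Proposition \ref{p:onto} with $F^0=0$, and then Proposition \ref{p:dress}.

(2) Take $0\ne\chi\in C_c^\infty(-\varepsilon,\varepsilon)$. Along the $t_2$-axis, put
$$\ell(F)=\frac1{2\pi}\iint\chi(t_2)e^{-ix}w_1^F(x,t_2)\,dx\,dt_2 .$$
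Since $u_1=c_1-\partial w_1^F$, the matrix $\ell(F)$ is determined by the solution on the segment. We have $w_1^F=\int FE+\int V^FFE$ with $E=e^{inx+2in\sigma t_2}$. The first term contributes $\int_1^\infty F_1\check\chi\,d\sigma$, where $\check\chi(\sigma)=\int\chi(y)e^{2i\sigma y}dy$ is square integrable, entire and non-zero. The contribution of the second term is continuous for $\|\cdot\|_0$ and is $O(\|F\|_0^2)$.

So $\ell$ is continuous for $\|\cdot\|_0$ and non-constant on the convex set $\U$. It therefore takes infinitely many values on every $\|\cdot\|_0$-dense subset. By Proposition \ref{p:onto}, the set $\{F:S^F(0)=S_0\}$ is such a subset. The same argument applies to real $F$.

(3) The $t_2$-equation says that $\partial_2u_j-2\partial u_{j+1}$ is a differential polynomial in $u_1,\dots,u_j$. By induction,
$$\partial_2^{J-1}u_1=(2\partial)^{J-1}u_J+\hbox{a differential polynomial in }u_1,\dots,u_{J-1}.$$
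Suppose that $\Delta$ is a continuous linear differential. The seminorm $v\mapsto\sup|\Delta v|$ is bounded by a seminorm involving finitely many coefficients of $v$. Hence $\Delta(\cos x\,\partial^{-J})=0$ for large $J$. Differentiating the identity above, at $t=0$, in this direction gives $(2\partial)^{J-1}\cos x=0$, which is false. (This adapts the classical proof that Borel's map has no continuous linear right inverse.)
\end{proof}

\section{Non-formal operators}

\begin{proof}[Proof of Theorem \ref{nonformal}(1)]
Write the symbol of $L_0$ as in (\ref{nf}), and choose $F\in\U$ with $S^F(0)=S_0$. With $\mu$ as in Proposition \ref{p:dress}, define
$$\mathsf S(t)(e^{ilx}v)=\mu(x,t,il)e^{ilx}v\qquad(l\in\Z,\ v\in\C^r).$$
For $z\in i\R$ we have $|z-p|\ge\sigma\ge1$, and for every $J$
$$\mu=1+\sum_{j\le J}w_j^Fz^{-j}+z^{-J}\int\frac{p^Jh^F}{z-p}.$$
The last integral is bounded, with all its derivatives in $x$, $t$ and $z$. So $\mu(x,t,i\xi)$ is a classical symbol, smooth in $t$, with homogeneous components $w_j^F(i\xi)^{-j}$. The periodic and the usual quantizations define the same operators \cite[Chapters 4 and 5]{RT}. Hence $\mathsf S$ is a smooth map into $1+Cl^{-1}_{odd}$ with formal symbol $S^F$.

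Applying (\ref{V}) to $FE(0,t)$, we find $\|\mu(\cdot,t,z)-1\|_{W^0}\le\frac32\|F\|_0<\frac1{10}$. Thus $\mathsf S(t)-1$ has norm at most $\frac1{10}$ on $W^0$, and $\mathsf S(t)$ is injective on smooth functions. It is elliptic of index zero, hence invertible. By (\ref{wave}), $\mathsf S$ satisfies (\ref{sato}) exactly.

Let $M\in Cl^1_{odd}$ be a scalar Fourier multiplier with formal symbol $f(\partial)$. Then $\mathsf S(0)^{-1}L_0\mathsf S(0)=M+K_0$ with $K_0\in Cl^{-\infty}$. Let $K_l$ be the compression of $K_0$ to the Fourier modes $|n|\le l$, so that $K_l\to K_0$ in $Cl^{-\infty}$. Since $K_l$ is a finite matrix,
$$K_l(t)=e^{\sum t_k\Omega_k(\partial)}K_l\,e^{-\sum t_k\Omega_k(\partial)}$$
is a smooth map from $T$ to $Cl^{-\infty}$. Put $L=\mathsf S\,(M+K_l(t))\,\mathsf S^{-1}$. Its symbol is the solution of Proposition \ref{p:dress}, so $(L^k)_+=B_k$. From (\ref{sato}) and $\partial_kK_l(t)=[\Omega_k(\partial),M+K_l(t)]$ we get $\partial_kL=[B_k,L]$. Finally, $L(0)-L_0=\mathsf S(0)(K_l-K_0)\mathsf S(0)^{-1}$ lies in $\mathcal N$ for large $l$.
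\end{proof}

A non-formal Lax operator, with domain $H^1$, has compact resolvent. We call \emph{root vector} a finite sum of its generalized eigenvectors. Root vectors are smooth, by ellipticity.

\begin{Lemma}\label{l:uc}
Let $L(y)$, $-\varepsilon\le y\le0$, be a smooth non-formal solution of the $t_2$-equation. Then no non-zero root vector $\phi$ of $L(0)$ vanishes near $x=0$.
\end{Lemma}

\begin{proof}
Let $U_\tau$ be the propagator from $y=-\tau$ to $y=0$ of the heat equation $\psi_y=B_2\psi=\psi_{xx}+2u_1\psi$. If $\psi$ is a solution, so is $L\psi$. Hence $U_\tau L(-\tau)=L(0)U_\tau$.

Let $\Pi_0$ be the Riesz projector of $L(0)$ for a disc so large that $\Pi_0\phi=\phi$. Its range is finite-dimensional, so $\Pi_0U_\tau$ is invertible on this range for small $\tau$. Fix such a $\tau$. After a small change of the radius, the Riesz projector $\Pi_\tau$ of $L(-\tau)$ is defined too, and $\Pi_0U_\tau=U_\tau\Pi_\tau$. It follows that $\phi=\psi(\cdot,0)$ for a smooth solution $\psi$ on $S^1\times[-\tau,0]$.

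We conclude by Poon's frequency argument \cite{Poon}. Regard $\psi$ as a periodic function on $\R$, and put $v(s,\zeta)=\psi(e^{-s/2}\zeta,-e^{-s})$. We work in $L^2(\R,e^{-\zeta^2/4}d\zeta)$, where $\mathcal H=-\partial_\zeta^2+\frac\zeta2\partial_\zeta$ is symmetric and non-negative. We have $v_s=-\mathcal Hv+g$ with $\|g\|\le Ce^{-s}\|v\|$, and $v\neq0$ for large $s$. The quotient $\nu=\langle\mathcal Hv,v\rangle/\|v\|^2$ satisfies
$$\nu'\,\|v\|^2=-2\|(\mathcal H-\nu)v\|^2+2\re\langle(\mathcal H-\nu)v,g\rangle\le\tfrac12\|g\|^2 .$$
So $\nu$ is bounded. Since $(\log\|v\|)'\ge-\nu-Ce^{-s}$, we get $\|v\|\ge e^{-C's}$ for large $s$.

If $\phi$ vanished near $0$, the equation would make $\psi$ flat at $(0,0)$. Then $|\psi|\le C_k(x^2+|y|)^k$, and $\|v\|=O(e^{-ks})$ for every $k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonformal}(2)]
On the circles $|\lambda-in|=\frac12$, the norm of $(L_0-\partial)(\partial-\lambda)^{-1}$ is $O(1/|n|)$. So the corresponding Riesz projectors of $L_0$ are non-zero for large $|n|$, and the root vectors form an infinite-dimensional space. Given $k$, we can therefore find a root vector $\phi=O(x^{k+2})$ of norm one.

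Let $\chi$ be a cut-off function equal to $1$ near $0$. Then $\eta=\chi(x/\delta)\phi$ tends to $0$ in $C^{k+1}$ as $\delta\to0$, and $L_0\eta$ tends to $0$ in $C^k$. For small $\delta$ the operator $J=1-\langle\cdot,\phi\rangle\eta$ is invertible, and
$$K=JL_0J^{-1}-L_0=\big(\langle\cdot,\phi\rangle L_0\eta-\langle\cdot,L_0^*\phi\rangle\eta\big)J^{-1}$$
has rank at most $2$. Its kernel is smooth and tends to $0$ in $C^k$. So $K\in\mathcal N$ for large $k$ and small $\delta$. The root vector $J\phi=\phi-\eta$ of $L_0+K$ vanishes near $0$, and Lemma \ref{l:uc} applies.
\end{proof}

\section{Initial values with non-real mean}

In this section $r=1$, $\im c_1\ne0$ and $1\le k\le10$. For $z\in\C$ and $n\in\Z$ we put
$$\theta_n(z)=\big(\Omega_k(z+in)-\Omega_k(z)\big)_k\in\C^{10},$$
and we identify this vector with a constant one-form in $t$. For real $f$ it is purely imaginary along the half-lines used above. Now the opposite happens.

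\begin{Lemma}\label{l:sep}
If $|z|$ is large enough, then $|\re\theta_n(z)|\ge|z|$ for all $n\ne0$.
\end{Lemma}

\begin{proof}
Let $z'=z+in$. By symmetry we may assume that $\varrho=|z|\ge|z'|$, and then $|\im z|\ge\frac12$. Suppose that $|\re\theta_n|<\varrho$. The component $k=2$ gives $|z|^2-|z'|^2<\varrho$, so $|z'|\ge\varrho-1$.

Let $\tilde f(z)=z+\sum_{j\le10}c_jz^{-j}$, $\lambda=\tilde f(z)$ and $\lambda'=\tilde f(z')$. For large $\varrho$, both $|\lambda-\bar\lambda|$ and $|\lambda-\lambda'|$ are at least $\frac12$. Since $\Omega_k=\tilde f^k+O(1/z)$, we have $\lambda^k+\bar\lambda^k-\lambda'^k-\bar\lambda'^k=O(\varrho)$. We combine these relations for $k=7,\dots,10$, using the coefficients of the monic cubic with roots $\bar\lambda,\lambda',\bar\lambda'$. This gives
$$\lambda^7(\lambda-\bar\lambda)(\lambda-\lambda')(\lambda-\bar\lambda')=O(\varrho^4),\qquad\hbox{hence}\qquad\lambda'=\bar\lambda+O(\varrho^{-3}).$$
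Let $g(\lambda)=\lambda-c_1\lambda^{-1}+\cdots$ be the inverse of $\tilde f$ near infinity. Using $|\im\lambda^{-j}|\le j|\im\lambda||\lambda|^{-j-1}$, we find
$$0=\re\big(g(\lambda)-g(\lambda')\big)=-\frac{2\im\lambda}{|\lambda|^2}\big(\im c_1+O(\varrho^{-1})\big)+O(\varrho^{-3}).$$
As $|\im\lambda|\ge\frac14$, this is impossible for large $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Let $L$ be a solution on the ball $\mathcal B=\{|t|\le\delta\}$. We construct an exact wave function and show that its $\bar z$-derivative is exponentially small. The passage from there to (\ref{gev}) is the familiar one from the theory of Gevrey asymptotics.

\emph{Step 1: the formal wave function.} The traces of the powers of $L$ are conserved. So Lemma \ref{l:nf} gives $L=\tilde Sf(\partial)\tilde S^{-1}$, with $\tilde S$ smooth in $t$ and $f$ constant. We have $\tilde S^{-1}(\partial_k-B_k)\tilde S=\partial_k-\Omega_k(\partial)-\Gamma_k$, with $\Gamma_k$ of negative order. These operators commute with $f(\partial)$, so the $\Gamma_k$ do not depend on $x$. They commute with each other by the Zakharov-Shabat equations, so $\Gamma_k=\partial_k\Gamma$ with $\Gamma(0)=0$. Then $S=\tilde Se^\Gamma=1+\sum w_j\partial^{-j}$ satisfies (\ref{sato}), and $w_j(x,0)=s_j(x)$.

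We consider differential forms on $\mathcal B$ depending on $x$, written $\alpha=\sum_n\alpha_n(t)e^{inx}$, with the norm $\|\alpha\|=\sum_n\sup_{\mathcal B}|\alpha_n|$. The operator
$$\nabla=d+\sum_kdt_k\wedge\big(\Omega_k(z)-e^{-xz}B_ke^{xz}\big)$$
is polynomial in $z$ and satisfies $\nabla^2=0$. It annihilates the series $1+\sum w_jz^{-j}$. Let $\chi$ be smooth on $\C$, zero near $0$ and equal to $1$ near infinity. If $R_j$ grows fast enough, $m=1+\sum\chi(z/R_j)w_jz^{-j}$ is asymptotic to this series with all its derivatives, and $\|m(z)-1\|\le\frac1{20}$ for all $z$. Then $\omega=\nabla m$ is \emph{negligible}, by which we mean that all its derivatives in $(x,t,z,\bar z)$ are $O(|z|^{-J})$ for every $J$.

\emph{Step 2: an exact wave function.} For a function or one-form $a$ depending on $z$, put
$$a^\sharp\alpha=\sum_na(z+in)\wedge\alpha_ne^{inx},\qquad d_\theta\alpha=\sum_n(d\alpha_n-\theta_n\wedge\alpha_n)e^{inx}.$$
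Then $\|a^\sharp\|\le\sup_z\|a(z)\|$. If $a$ is a function, a direct computation gives
\begin{equation}\label{inter}
\nabla a^\sharp=a^\sharp d_\theta+(\nabla a)^\sharp .
\end{equation}
Let $b_n=\delta\,\re\theta_n/(1+|\re\theta_n|^2)^{1/2}$, so that $\re\theta_n\cdot(t-b_n)\le\delta$ on $\mathcal B$. On forms of degree $l\ge1$ define
$$(H\alpha)_n(t)=\int_0^1\tau^{l-1}e^{(1-\tau)\theta_n\cdot(t-b_n)}\,\iota_{t-b_n}\alpha_n\big(b_n+\tau(t-b_n)\big)\,d\tau .$$
This is the Poincar\'e homotopy centred at $b_n$, conjugated by $e^{\theta_n\cdot t}$. Hence $d_\theta H+Hd_\theta=1$ in positive degree, and $\|H\|\le2\delta e^\delta$. We shrink $\delta$ until $2\delta e^\delta\sup_z\|\omega(z)\|\le\frac1{20}$. Then $P=(m-1)^\sharp+\omega^\sharp H$ has norm at most $\frac1{10}$. Put
$$\rho=-(1+P)^{-1}\omega,\qquad\phi=m+m^\sharp H\rho .$$
These bounds give $\|\phi(z)-1\|\le\frac18$.

We check that $\rho$ is smooth and negligible. Order the derivatives $\mathcal D$ in $(x,t,z,\bar z)$ first by total order, and then by order in $(z,\bar z)$. In $\mathcal DH\alpha$ there is one term containing $\mathcal D\alpha$, with an extra power of $\tau\le1$. The other terms contain lower derivatives of $\alpha$, because a $z$-derivative acting through $b_n$ becomes a $t$-derivative. Their coefficients are $O((1+|z|+|n|)^C)$, and in $P$ the growth in $n$ is absorbed by $\omega(z+in)$. Thus
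$$\|\mathcal DP\alpha\|\le\tfrac1{10}\|\mathcal D\alpha\|+C(1+|z|)^C\sum_{\mathcal D'<\mathcal D}\|\mathcal D'\alpha\| .$$
By induction on $\mathcal D$, we get $\|\mathcal DP^j\omega\|\le C_{\mathcal D,J}\,2^{-j}(1+|z|)^{-J}$ for all $j$ and $J$. So $\rho$ and $\phi-m$ are smooth and negligible.

Let $\kappa=d_\theta\rho$. By (\ref{inter}),
$$\nabla\phi=\omega+(1+P)\rho-m^\sharp H\kappa=-m^\sharp H\kappa .$$
Applying $\nabla$ again and using $d_\theta\kappa=0$, we get $(1+P)\kappa=0$. Hence $\kappa=0$ and $\nabla\phi=0$.

The mean in $x$ of $\phi(x,0,z)$ differs from $1$ by at most $\frac18$. The difference is negligible, because the $s_j$ have mean zero. We divide $\phi$ by this mean. Now $\phi(\cdot,0,z)$ has mean $1$ and $\|\phi(z)-1\|\le\frac27$, while $\nabla\phi=0$ and $\phi-m$ is still negligible.

\emph{Step 3: the $\bar z$-derivative.} The function $\eta=\partial_{\bar z}\phi$ is bounded in norm and satisfies $\nabla\eta=0$. The operator $\phi^\sharp$ has an inverse of norm at most $2$. All derivatives of $\phi$ are bounded, so $\gamma=(\phi^\sharp)^{-1}\eta$ is smooth in $(x,t)$, by differentiation of the Neumann series as above. By (\ref{inter}) we have $d_\theta\gamma=0$, that is, $\gamma_n(t)=\gamma_n(0)e^{\theta_n\cdot t}$. Therefore
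$$\sum_n|\gamma_n(0)|\,e^{\delta|\re\theta_n|}=\|\gamma\|\le C,$$
and Lemma \ref{l:sep} gives $\sum_{n\ne0}|\gamma_n(0)|\le Ce^{-\delta|z|}$.

At $t=0$, the function $\eta=\sum_n\gamma_n(0)\phi(z+in)e^{inx}$ has mean zero, and its term $n=0$ has mean $\gamma_0(0)$. So $|\gamma_0(0)|\le2\sum_{n\ne0}|\gamma_n(0)|$, and $|\eta(x,0,z)|\le Ce^{-\delta|z|}$. By Stokes' formula,
$$s_j(x)=\lim_{R\to\infty}\frac1{2\pi i}\oint_{|z|=R}z^{j-1}\phi(x,0,z)\,dz=\frac1\pi\int_\C z^{j-1}\eta(x,0,z)\,d^2z .$$
Hence $|s_j|\le2C\,j!\,\delta^{-j-1}$, which proves (\ref{gev}).

By Lemma \ref{l:nf}, for each integer $C$ condition (\ref{gev}) defines a closed set of Lax operators. This set has empty interior in the product topology. The set $\{\im c_1=0\}$ is also closed with empty interior, and the last assertion follows.
\end{proof}

\section{Outlook}

Three questions are not settled here. For scalar operators, Theorems \ref{main} and \ref{complex} leave out the case where $c_1$ is real and a later $c_j$ is not. Non-admissible matrix operators are not treated either.

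We also do not know whether non-formal solutions are unique. The solutions of Theorem \ref{main}(2) have the same symbol at $t=0$, but their lifts may have different smoothing parts.

Finally, the formal theory works over very general differential algebras \cite{ERMR}, while our proofs use Fourier series and the $L^2$ theory of the Cauchy transform. It would be interesting to know for which algebras every dressed formal solution is the Taylor series of a smooth one.

\end{document}
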